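# A short proof of Cachia's product formula for unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Cachia's product formula for the form sum of two nonnegative self-adjoint operators, including the degenerate case and general holomorphic Kato functions. We pass directly from the products at positive times to the products at imaginary times, using Taylor coefficients and one Hilbert space inequality. The proof needs no resolvents at complex times and no approximation theory for semigroups, and it does not assume Kato's product theorem. An independent appendix shows that the subsequence in Cachia's theorem cannot be removed.

## 1. The theorem

Let $H$ be a separable Hilbert space. Let $A,B$ be nonnegative self-adjoint operators in closed subspaces $M_A,M_B$, with orthogonal projections $P_A,P_B$. Put $D'=\operatorname{dom}A^{1/2}\cap\operatorname{dom}B^{1/2}$, and let $P'$ be the orthogonal projection onto $H'=\overline{D'}$. The form sum $C$ is the self-adjoint operator in $H'$ associated with the form $\|A^{1/2}v\|^2+\|B^{1/2}v\|^2$ on $D'$.

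Let $f$ be holomorphic in $\Pi=\{\operatorname{Re}z>0\}$, with
$$|f|\le1,\qquad 0\le f\le 1\ \text{ on }(0,\infty),\qquad f(0)=1,\qquad \lim_{\Pi\ni z\to0}\frac{f(z)-1}{z}=-1 .$$
On $i\mathbb R$, the values of $f$ are its nontangential limits, which exist outside a Borel null set by Fatou's theorem. On that set we allow any Borel values that keep $|f|\le1$ and $f$ continuous at $0$, for example the value $1$. Let $g$ satisfy the same conditions.

For $\operatorname{Re}z\ge0$, define the contractions
$$F(z)=\frac{f(2zA)P_A+g(2zB)P_B}{2},\qquad U_n(z)=F(z/n)^n,\qquad U(z)=e^{-zC}P'.$$

**Theorem** (Cachia [1]).

**(a)** For all $u\in H$ and $\phi\in L^1(\mathbb R)$,
$$\int\phi(t)\,U_n(it)u\,dt\longrightarrow\int\phi(t)\,U(it)u\,dt\quad\text{in norm.}$$

**(b)** There are a null set $L\subset\mathbb R$ and integers $n_1<n_2<\cdots$ such that $U_{n_k}(it)u\to U(it)u$ for all $u\in H'$ and all $t\notin L$.

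**(c)** For all $u\in M_A^\perp+M_B^\perp$ and all $t\in\mathbb R$, we have $U_n(it)u\to0$.

The proof also gives convergence of the whole sequence in $L^2(\mathbb R,dt/(1+t^2);H)$ for each $u\in H'$.

## 2. Earlier proofs and what is new

Kato [7] proved the product formula for form sums at positive times. Averaged convergence on the imaginary axis, as in (a), goes back to Feldman [6] and Chernoff [2]. Exner and Ichinose [3] proved the analogue of (b) for the Zeno product.

Cachia's proof of (b) has five stages:

1. Quote Kato's lemmas on the resolvents $(I+\tau^{-1}(I-F(\tau z)))^{-1}$ for $z>0$.
2. Extend their convergence to $\Pi$ by Vitali's theorem, and weakly to $i\mathbb R$ by Feldman's Poisson kernel argument.
3. Obtain strong convergence of these non-self-adjoint resolvents along a subsequence, by an energy identity and a diagonal argument.
4. Pass from resolvents to semigroups by the Trotter–Kato approximation theorem.
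5. Pass from semigroups to products by Chernoff's lemma.

Part (a) is proved separately there, from Kato's product theorem.

The simplest later treatment I know is that of Exner and Neidhardt [4], for ordinary Trotter products with $H'=H$. It keeps the resolvent argument, and replaces the diagonal argument and stages 4–5 by Chernoff's theorem in $L^2([0,T];H)$. See also [5] and the monograph [8]. My comparison is with the arXiv texts of [1, 3, 4]; I have not had access to the full texts of [5, 8].

**The simplification is that (b) follows directly from (a).** Part (a) gives weak convergence in $L^2$. The products are contractions, and their limit is isometric on $H'$, so the convergence is strong. This removes stages 3–5 and every resolvent at nonreal $z$. To prove (a), we need product convergence only at positive times. There $F$ is self-adjoint, and the spectral theorem replaces semigroup approximation theory. We prove that step too.

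The individual tools are classical:

- The weak compactness argument in Lemma 1 is Kato's [7].
- Lemma 2 is a version of Feldman's lemma [6, 1]. Its proof by Taylor coefficients avoids Vitali's theorem and Poisson integrals.
- The passage from weak to strong convergence is the Radon–Riesz argument. It is applied to resolvents in [1, 4], and is used in [3] to pass between two orderings of a product once one is known to converge.

We also repair the argument for (c). In the arXiv text of [1], $F(it/n)^n$ is said to reduce on $M_A^\perp$ to a power of one summand. This presupposes that $M_A^\perp$ is invariant, which already fails for $A=B=0$ on two distinct nonorthogonal lines in $\mathbb C^2$.

## 3. The proof

### Positive times

**Lemma 1.** *For each $s>0$, $U_n(s)\to U(s)$ strongly.*

*Proof.* Put $\tau=s/n$ and
$$X_\tau=\Big(\frac{I-f(2\tau A)P_A}{2\tau}\Big)^{1/2},\qquad Y_\tau=\Big(\frac{I-g(2\tau B)P_B}{2\tau}\Big)^{1/2},$$
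so that $S_\tau:=(I-F(\tau))/\tau=X_\tau^2+Y_\tau^2$. We have
$$X_\tau v\to A^{1/2}v\quad(v\in\operatorname{dom}A^{1/2}),\qquad \|(I-P_A)v\|^2\le2\tau\|X_\tau v\|^2\quad(v\in H).\tag{1}$$
The limit follows by dominated convergence, since $(1-f(x))/x$ is bounded on $(0,\infty)$ and tends to $1$ at $0$. The inequality holds because $f(2\tau A)P_A\le P_A$. The same statements hold for $Y_\tau$ and $B$.

Fix $u\in H$ and let $w_\tau=(I+S_\tau)^{-1}u$. Then
$$(w_\tau,v)+(X_\tau w_\tau,X_\tau v)+(Y_\tau w_\tau,Y_\tau v)=(u,v)\qquad(v\in H).\tag{2}$$
Taking $v=w_\tau$ shows that $w_\tau$, $X_\tau w_\tau$ and $Y_\tau w_\tau$ are bounded. Consider any subsequence along which they converge weakly, to $w$, $x$ and $y$. By (1), $w\in M_A$ and
$$(w,A^{1/2}v)=\lim\,(w_\tau,X_\tau v)=(x,v)\qquad(v\in\operatorname{dom}A^{1/2}).$$
Hence $w\in\operatorname{dom}A^{1/2}$ and $A^{1/2}w=P_Ax$. Likewise $w\in\operatorname{dom}B^{1/2}$ and $B^{1/2}w=P_By$. For $v\in D'$, the limit of (2) is therefore
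$$(w,v)+(A^{1/2}w,A^{1/2}v)+(B^{1/2}w,B^{1/2}v)=(u,v).\tag{3}$$
This says that $w=Ru$, where $R=(I+C)^{-1}P'$. So the whole sequence $w_\tau$ converges weakly to $w$. It converges in norm because, by (1) and by (3) with $v=w$,
$$\begin{aligned}\|w_\tau-w\|^2&\le\big((I+S_\tau)(w_\tau-w),\,w_\tau-w\big)\\&=(u,w_\tau)-2(u,w)+\|w\|^2+\|X_\tau w\|^2+\|Y_\tau w\|^2\longrightarrow0.\end{aligned}$$

The function $h(r)=e^{s-s/r}$, with $h(0)=0$, is continuous on $[0,1]$. Uniform approximation by polynomials gives
$$e^{-sS_\tau}=h\big((I+S_\tau)^{-1}\big)\longrightarrow h(R)=U(s)\quad\text{strongly.}$$
Finally, $U_n(s)=(I-sS_\tau/n)^n$ and $0\le sS_\tau\le nI$. For $0\le\lambda\le n$,
$$1\ge e^\lambda(1-\lambda/n)^n\ge(1-\lambda^2/n^2)^n\ge1-\lambda^2/n.$$
Thus $\|U_n(s)-e^{-sS_\tau}\|\le\sup_{\lambda\ge0}\lambda^2e^{-\lambda}/n\le1/n$. ∎

### From positive to imaginary times

**Lemma 2.** *Let $d_n:\Pi\to H$ be uniformly bounded holomorphic functions with nontangential limits $d_n(it)$ for almost every $t$. If $d_n(s)\to0$ for each $s>0$, then $\int\phi(t)d_n(it)\,dt\to0$ in norm for every $\phi\in L^1(\mathbb R)$.*

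*Proof.* We may assume $\|d_n\|\le1$. Expand
$$d_n\Big(\frac{1+\zeta}{1-\zeta}\Big)=\sum_{k\ge0}c_{n,k}\zeta^k\qquad(|\zeta|<1).$$
Cauchy's estimate gives $\|c_{n,k}\|\le1$. Suppose that $c_{n,j}\to0$ for all $j<k$. Evaluating at $\zeta=r\in(0,1)$ gives $\limsup_n\|c_{n,k}\|\le r/(1-r)$, and we may let $r\downarrow0$. By induction, $c_{n,k}\to0$ for every $k$.

The radius ending at $e^{i\theta}$ is mapped to an arc meeting $i\mathbb R$ orthogonally at $i\cot(\theta/2)$. Letting $r\uparrow1$ in Cauchy's formula on $|\zeta|=r$, we obtain
$$\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}\,d_n\big(i\cot\tfrac\theta2\big)\,d\theta=\begin{cases}c_{n,k},&k\ge0,\\0,&k<0.\end{cases}$$
So $\int_0^{2\pi}\psi(\theta)\,d_n(i\cot\frac\theta2)\,d\theta\to0$ for every trigonometric polynomial $\psi$, and by density for every $\psi\in L^1(0,2\pi)$. Substitute $t=\cot(\theta/2)$. ∎

### Proof of the theorem

**(a)** Put $d_n(z)=U_n(z)u-U(z)u$. These functions are holomorphic in $\Pi$ and bounded by $2\|u\|$. By Lemma 1 they tend to $0$ on $(0,\infty)$. Lemma 2 therefore gives (a), once we check that $d_n(it)$ is the nontangential limit of $d_n$ for almost every $t$.

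This is immediate if $f$ and $g$ are continuous on $\overline\Pi$. In general, for each $\lambda\ge0$ and almost every $t$, we have $f(2z\lambda)\to f(2it\lambda)$ as $z\to it$ nontangentially. Since $H$ is separable, there is a finite measure $\nu$ with the same null sets as the spectral measure of $A$. By Fubini's theorem, for almost every $t$ this convergence holds for $\nu$-almost every $\lambda$. For such $t$, dominated convergence gives $f(2zA)\to f(2itA)$ strongly. The same applies to $g(2zB)$, and sums and products of bounded strongly convergent families converge strongly. The function $U$ is strongly continuous on $\overline\Pi$.

**(b)** Finite sums $\sum_j\phi_j(t)v_j$, with $\phi_j\in L^1(\mathbb R)$ and $v_j\in H$, are dense in $L^1(\mathbb R;H)$. So (a) gives
$$\int\big(d_n(it),v(t)\big)\,dt\to0\qquad\text{for all }v\in L^1(\mathbb R;H).\tag{4}$$
Let $u\in H'$. Then $\|U(it)u+d_n(it)\|=\|U_n(it)u\|\le\|u\|=\|U(it)u\|$. Squaring and expanding,
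$$\boxed{\ \|d_n(it)\|^2\le-2\operatorname{Re}\big(d_n(it),\,U(it)u\big).\ }$$
Now (4), with $v(t)=U(it)u/(1+t^2)$, yields
$$\int\|U_n(it)u-U(it)u\|^2\,\frac{dt}{1+t^2}\longrightarrow0.\tag{5}$$

Take an orthonormal basis $(u_j)$ of $H'$ and put $\delta_n(t)=\sum_j2^{-j}\|U_n(it)u_j-U(it)u_j\|^2$. By (5), $\delta_n\to0$ in $L^1(dt/(1+t^2))$. Hence a subsequence $\delta_{n_k}$ tends to $0$ outside a null set $L$. For $t\notin L$ we have $U_{n_k}(it)u_j\to U(it)u_j$ for every $j$. Since all the operators are contractions, this extends to every $u\in H'$.

**(c)** Fix $t$. Since $f$ and $g$ are continuous at $0$, $F(it/n)$ converges strongly to $Q=(P_A+P_B)/2$. Thus, for every fixed $m$,
$$\limsup_n\|F(it/n)^nu\|\le\lim_n\|F(it/n)^mu\|=\|Q^mu\|.$$
As $0\le Q\le I$, the powers $Q^m$ converge strongly to the projection onto $\ker(I-Q)=M_A\cap M_B$. This projection annihilates $M_A^\perp+M_B^\perp$. ∎

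The proof of the theorem is complete.

**Remark.** In (a) and (b), the arithmetic mean matters only in Lemma 1. When $M_A=M_B=H$, Kato's theorem [7] states that $(e^{-sA/n}e^{-sB/n})^n\to e^{-sC}P'$ strongly for $s>0$. Using it in place of Lemma 1 proves (5) for the ordinary Trotter product. This recovers the $L^2$ formula of [4, 5], without the assumption $H'=H$.

## Appendix. The subsequence is necessary

Cachia remarks that the subsequence makes the result "somewhat unsatisfactory". The following example, which is not used above, shows that it cannot be dropped. I know of no earlier example.

**Proposition.** *Let $f(z)=g(z)=e^{-z}$. There are $A,B$ with $H'=H$, and a vector $e_0$, such that $U_n(it)e_0$ has no norm limit for any $t\in(0,1]$.*

*Proof.* Let $H=\ell^2$, with basis $e_0,e_1,\dots$. For $j\ge1$ put $b_j=2^{8^j}$ and $a_j=b_j^4$, so that $b_{j+1}=a_j^2$. Let $\gamma=\sum_j(a_j^{-1}+b_j^{-1})<1/100$. Define $A$ and $B$ by the closed forms
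$$\sum_{j\ge1}a_j|x_j-x_0/a_j|^2,\qquad\sum_{j\ge1}b_j|x_j+x_0/b_j|^2$$
on their maximal domains. Both domains contain every basis vector, so $H'=H$.

Fix $t\in(0,1]$. All asymptotics below are as $k\to\infty$. Let $n$ be an integer nearest to $t(a_k+b_k)/\pi$, and set
$$\tau=t/n,\qquad\theta=a_k+b_k-\pi/\tau,\qquad V=e^{-2i\tau A},\qquad W=e^{-2i\tau B}.$$
Then $|t\theta|\le\pi/2$ and $\tau a_k\to\pi$.

Put $p=e_0+\sum_{j\ge k}e_j/a_j$ and $q=e_0-\sum_{j>k}e_j/b_j$. From the forms we read off
$$Ae_k=a_ke_k-e_0,\qquad Ap=\sum_{j<k}(e_0/a_j-e_j),$$
$$Be_k=b_ke_k+e_0,\qquad Bq=\sum_{j\le k}(e_0/b_j+e_j).$$
The norms of $A^{3/2}p$, $B^{3/2}q$ and $B^{3/2}e_k$ are therefore $O(b_k^{3/2})=o(\tau^{-1/2})$. Since $|e^{-iy}-1+iy|\le y^{3/2}$ for $y\ge0$,
$$\begin{gathered}(V-I)p=-2i\tau Ap+o(\tau),\qquad(W-I)q=-2i\tau Bq+o(\tau),\\(W-I)e_k=-2i\tau Be_k+o(\tau).\end{gathered}\tag{6}$$

Next, put $\eta=e^{-2i\tau a_k}=e^{-2i\tau(\theta-b_k)}$. We have
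$$(A-a_k)(e_k-p/a_k)=p-e_0-Ap/a_k\to0,$$
so $(V-\eta)(e_k-p/a_k)=o(\tau)$. Also $(V-\eta)p\to0$, by (6) and because $\eta\to1$. Hence $(V-\eta)e_k=o(\tau)$. As $\tau b_k^2\to0$, this gives
$$(V-I)e_k=-2i\tau(\theta-b_k)e_k+o(\tau).\tag{7}$$

Now $q-e_0=o(\tau)$ and $p-e_0=e_k/a_k+o(\tau)$. By (7), we may therefore replace $p$ and $q$ by $e_0$ on the left sides of (6). Averaging $V$ and $W$ gives
$$\begin{aligned}F(i\tau)e_0&=e_0-i\tau(\gamma e_0+e_k)+o(\tau),\\F(i\tau)e_k&=e_k-i\tau(e_0+\theta e_k)+o(\tau).\end{aligned}$$
So on the span of $e_0$ and $e_k$, the contraction $F(i\tau)$ differs by $o(\tau)$ from $e^{-i\tau M}$, where $M=\begin{pmatrix}\gamma&1\\1&\theta\end{pmatrix}$. Telescoping gives $U_n(it)e_0=e^{-itM}e_0+o(1)$. Thus
$$|(U_n(it)e_0,e_k)|=\frac{|\sin t\omega|}{\omega}+o(1),\qquad\omega=\sqrt{1+(\theta-\gamma)^2/4}.$$
Since $0<t\omega\le1+\pi/4+\gamma/2<2$, the main term is at least $t(\sin2)/2$. If $U_n(it)e_0$ converged in norm, these inner products would tend to $0$. ∎
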